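\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Var{{\rm Var}}
\def\TV{{\rm TV}}
\def\ep{\varepsilon}

\begin{document}

\title[Sharp entropic bounds]{SHARP BERRY-ESSEEN BOUNDS FOR \\
RELATIVE ENTROPY AND TOTAL VARIATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For sums of independent random variables with finite variances, the total
variation and entropic distances to the normal law are bounded with the optimal
dependence on the entropies of the summands. A uniform asymptotic formula for
the entropic distance yields asymptotically exact constants under moments of
order $2<s\le 4$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Consider a sum $S_n=X_1+\dots+X_n$ of independent centered random variables
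with variances $\sigma_k^2>0$, normalized by $\sigma_1^2+\dots+\sigma_n^2=1$.
Write $F_n$ for its distribution, and let $Z$ be a standard normal random
variable, with distribution $\Phi$ and density $\varphi$. The distance from
$F_n$ to $\Phi$ is usually estimated through the Lyapunov ratios or their
truncated versions,
$$
L_s=\sum_{k=1}^n \E\,|X_k|^s,\qquad
\ell_s=\sum_{k=1}^n \E\min\{X_k^2,|X_k|^s\}\qquad (s>2).
$$
The latter are always finite, with $\ell_s\le L_s$ and
$\ell_3^2\le \ell_4\le \ell_3\le 1$. In the Osipov-Feller form, the Berry-Esseen
theorem bounds the Kolmogorov distance by a multiple of $\ell_3$, cf. [Pe].

Stronger distances require some regularity of the summands. If $X$ has variance
$\sigma^2$ and density $p$, its entropy and its entropic distance to normality are
$$
h(X)=-\int p\log p\,dx,\qquad D(X)=\frac12\log(2\pi e\sigma^2)-h(X).
$$
When there is no density, we put $h(X)=-\infty$ and $D(X)=+\infty$.
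Bobkov, Chistyakov and G\"otze [B-C-G3] proved that the hypothesis
$\max_k D(X_k)\le D$ implies
\begin{equation}\label{bcg}
\|F_n-\Phi\|_{\TV}\le C_3(D)\,L_3,\qquad D(S_n)\le C_4(D)\,L_4;
\end{equation}
see also the survey [B-G2]. From now on $C_3(D)$ and $C_4(D)$ denote the best
constants in \eqref{bcg}. The proofs in [B-C-G3] (we quote the arXiv version)
bound them by multiples of $e^{38D}$ and $e^{62D}$.

Our first result gives the true exponents. It needs second moments only, and
the maximum of the $D(X_k)$ is replaced by the average
$$
\bar D=\sum_{k=1}^n\sigma_k^2\,D(X_k).
$$
Throughout, $C$ and $c$ are positive absolute constants which may change from
line to line. The constants implied by $O(\cdot)$ are absolute as well.

\begin{theorem}\label{main}
We have
\begin{eqnarray}
\|F_n-\Phi\|_{\TV} &\le& Ce^{\bar D}\ell_3, \label{tv}\\
D(S_n) &\le& \frac12\log\big(1+Ce^{2\bar D}\ell_4\big). \label{ent}
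\end{eqnarray}
\end{theorem}

In particular, for triangular arrays with bounded $\bar D$, Lindeberg's
condition (that is, $\ell_3\to0$) implies $D(S_n)\to0$. Recently, Dung and Thao
[D-T] bounded the total variation in terms of $\ell_3$ for summands with finite
Fisher information $I(X_k)$, with the factor $\max_k\sigma_k\sqrt{I(X_k)}$.
Since $e^{2D(X)}\le\Var(X)\,I(X)$ by Stam's inequality, \eqref{tv} contains their
bound up to the numerical constant. Other quantitative entropic results, such as
[A-B-B-N], [J-B] and the multidimensional bounds of [D-W-X], assume a Poincar\'e
inequality, which is not needed here.

The constants in \eqref{bcg} can in fact be determined, up to absolute factors,
over the whole range of $D$.

\begin{theorem}\label{best}
For all $D>0$,
$$
c\,e^{D}\le C_3(D)\le Ce^{D},\qquad
\frac{c\,e^{2D}}{\log(e+1/D)}\le C_4(D)\le\frac{Ce^{2D}}{\log(e+1/D)}.
$$
The lower bounds hold already for identically distributed summands.
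\end{theorem}

The upper bounds come from a more precise statement, in which the regularity of
the summands enters only through the number
$$
\Lambda=\sum_{k=1}^n e^{-2D(X_k)}\min\{1,\sigma_k^2/\ell_3^2\}.
$$
We shall see that $\Lambda\ge e^{-2\bar D}/(16\ell_3^2)$. To describe the leading
terms, put
$$
\alpha=\sum_{k=1}^n\E X_k^3\,1_{\{|X_k|\le1\}},\qquad
\rho(x)=\sum_{k=1}^n\E\,e^{xX_k-X_k^2/2}\,1_{\{|X_k|>1\}},
$$
$$
J=\E\,\Psi(\rho(Z)),\qquad {\rm where}\quad \Psi(u)=(1+u)\log(1+u)-u.
$$
Thus $\alpha$ measures skewness, while $J$ accounts for large values of
individual summands. One always has $|\alpha|\le\ell_3$ and $0\le J\le3\ell_4$.

\begin{theorem}\label{asym}
With $c_0=\frac16\,\E\,|Z^3-3Z|$, we have
\begin{eqnarray}
\|F_n-\Phi\|_{\TV} &=& c_0|\alpha|+O\big(\ell_4+e^{-c\Lambda}\big),\label{atv}\\
D(S_n) &\le& \frac12\log^+\frac1\Lambda+C.\label{coarse}
\end{eqnarray}
Moreover, if $\Lambda\ge1$, then
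\begin{equation}\label{aent}
D(S_n)=\frac{\alpha^2}{12}+J+O\big(\ell_4^{8/7}+e^{-c\Lambda}\big).
\end{equation}
\end{theorem}

Consequently, for $L_3\le\frac12$ and $L_4\le\frac12$ respectively, the two
bounds in \eqref{bcg} hold with absolute constants as soon as
$$
e^{2\bar D}\le\frac{c}{L_3^2\log(1/L_3)},\qquad
e^{2\bar D}\le\frac{c}{L_4\log(1/L_4)}.
$$
In [B-C-G3] this was shown for $D\le\frac1{24}\log\frac1{L_3}$ and
$D\le\frac1{48}\log\frac1{L_4}$. These coefficients may now be replaced by any
fixed numbers smaller than $1$ and $\frac12$. The values $1$ and $\frac12$
themselves are not admissible (Section 9). A sum similar to $\Lambda$, built from
maxima of densities, occurs in the local limit theorem of Bobkov and G\"otze
[B-G1, Theorem 7.1]. There the exponential term is multiplied by the geometric
mean of the maxima. The absence of such a factor is essential for
Theorem \ref{best}.

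Formula \eqref{aent} also shows that, apart from the skewness term, the entropic
distance is of smaller order than the Lyapunov ratio.

\begin{theorem}\label{exact}
Fix $D>0$ and $2<s\le4$. As $L_s\to0$, uniformly over all $n$ and all summands
with $\bar D\le D$,
\begin{eqnarray}
D(S_n) &\le& (c_s+o(1))\,\frac{L_s}{(\log(1/L_s))^{(s-2)/2}}
\qquad (2<s<4),\label{frac}\\
D(S_n) &\le& \frac{(\E S_n^3)^2}{12}+(c_4+o(1))\,\frac{L_4}{\log(1/L_4)}
\qquad (s=4),\label{four}
\end{eqnarray}
where
$$
c_s=\frac1s\,\Big(\frac{s-2}{2s}\Big)^{(s-2)/2}.
$$
For every $D$ and $s$, the constant $c_s$ is the smallest possible.
\end{theorem}

For instance, $c_3=\frac1{3\sqrt6}$ and $c_4=\frac1{16}$. For normalized sums of
a fixed i.i.d. sequence, the convergence $D(S_n)\to0$ is Barron's theorem [Bar],
and the leading term in \eqref{atv} is due to Sirazhdinov and Mamatov [S-M].
In the same setting, the skewness term and remainders
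$o((n\log n)^{-(s-2)/2})$ for $D(S_n)$ were found in [B-C-G2]. Those results are
not uniform in the underlying distribution.

Like [Pr] and [B-C-G3], we remove an exponentially small part of the density of
$S_n$ and treat the rest by Fourier inversion. The argument of [B-C-G3] cuts
densities at a median level and applies a pointwise bound on characteristic
functions from [B-C-G1]. Here all levels are used at once, and instead of
bounding the highest peak of a characteristic function, we count its peaks of
each height. The plan is as follows.

\vskip3mm
{\it Contents}
\vskip1mm

1. Introduction.

2. Truncated moments and local integrals.

3. Counting the peaks of characteristic functions.

4. Decomposition into uniform distributions.

5. Decomposition of the density of the sum.

6. Approximation of the density.

7. Proof of Theorems \ref{asym} and \ref{main}.

8. Proof of Theorem \ref{exact}.

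9. Proof of Theorem \ref{best} and remarks on optimality.

\section{{\bf Truncated Moments and Local Integrals}}

We use standard facts about entropy, cf. [C-T]. Among them are the entropy power
inequality $e^{2h(X+Y)}\ge e^{2h(X)}+e^{2h(Y)}$ for independent $X,Y$ with finite
variances, and Pinsker's inequality $\|F_n-\Phi\|_{\TV}^2\le2D(S_n)$. The former,
followed by Jensen's inequality, gives
\begin{equation}\label{epi}
e^{-2D(S_n)}\ge\sum_k\sigma_k^2\,e^{-2D(X_k)}\ge e^{-2\bar D}.
\end{equation}
Denote by $\ell_{s,k}$ the $k$-th term of $\ell_s$.

\begin{lemma}\label{mom}
We have $\sigma_k^3\le3\ell_{3,k}$ and $\sigma_k^4\le6\ell_{4,k}$. In addition,
\begin{equation}\label{lam}
\frac{e^{-2\bar D}}{16\ell_3^2}\le
\frac1{16\ell_3^2}\Big(\sum_k\sigma_k^2\,e^{-2D(X_k)/3}\Big)^3
\le\Lambda\le\frac{e^{-2D(S_n)}}{\ell_3^2}\le\frac1{\ell_3^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $\sigma_k\le1$ and
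$\E X_k^2\,1_{\{|X_k|>\sigma_k/2\}}\ge\frac34\sigma_k^2$. By H\"older's inequality,
$$
\sum_k\sigma_k^2\,e^{-2D(X_k)/3}\le
\Big(\sum_k\frac{\sigma_k^2\,e^{-2D(X_k)}}{(\sigma_k+\ell_3)^2}\Big)^{1/3}
\Big(\sum_k\sigma_k^2(\sigma_k+\ell_3)\Big)^{2/3}\le\Lambda^{1/3}(4\ell_3)^{2/3}.
$$
The other parts of \eqref{lam} follow from Jensen's inequality and \eqref{epi}.
\end{proof}

Since $\rho(x)\varphi(x)=\sum_k\E\,\varphi(x-X_k)\,1_{\{|X_k|>1\}}$, we have
\begin{equation}\label{rho}
\rho(x)\le\ell_4\,e^{x^2/2},\qquad \int(1+x^2)\,\rho\varphi\,dx\le3\ell_4.
\end{equation}
As $\Psi(u)\le u\log(1+u)$, it follows that
\begin{equation}\label{J}
0\le J\le\int\rho\varphi\log(1+\rho)\,dx\le3\ell_4.
\end{equation}

Let $f_k$ and $f$ be the characteristic functions of $X_k$ and $S_n$, and put
$$
z_k(t)=f_k(t)-1,\qquad u_k(t)=z_k(t)+\frac{\sigma_k^2t^2}{2},\qquad \eta=32\ell_3.
$$
By Taylor's formula,
\begin{equation}\label{taylor}
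|z_k(t)|\le\min\{\sigma_k|t|,\sigma_k^2t^2/2\},\qquad
|u_k(t)|\le t^2\max\{1,|t|\}\,\ell_{3,k}.
\end{equation}
If $g$ is the characteristic function of $Y$, and $Y'$ is an independent copy of
$Y$, then
\begin{equation}\label{sub}
\sqrt{1-|g(t)|^2}=\Big(\frac12\,\E\,\big|e^{it(Y-Y')}-1\big|^2\Big)^{1/2}.
\end{equation}
Hence this function of $t$ is even, subadditive, and at most $|t|\sqrt{\Var(Y)}$.

\begin{lemma}\label{local}
Let $\eta\le1$, let $I$ be a set of indices with
$\sum_{k\in I}\sigma_k^2\ge\frac14$, and put $f_I=\prod_{k\in I}f_k$. Then
$|f_I(t)|\le e^{-t^2/16}$ for $|t|\le1/\eta$. Moreover, the integral of $|f_I|$
over any interval of length $1/\eta$ is at most $C$.
\end{lemma}

\begin{proof}
Put $\psi=\sum_{k\in I}(1-|f_k|^2)$, so that $|f_I|\le e^{-\psi/2}$. We have
$1-|f_k|^2=\sigma_k^2t^2-2\,{\rm Re}\,u_k-|z_k|^2$ and
$|z_k|^2\le\frac12\sigma_k^3|t|^3$. By \eqref{taylor} and Lemma \ref{mom},
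$$
\psi(t)\ge t^2\Big(\frac14-4\ell_3\max\{1,|t|\}\Big)\ge\frac{t^2}8
\qquad (|t|\le1/\eta).
$$
Next, let $t_0$ minimize $\psi$ on a closed interval of length $1/\eta$.
By \eqref{sub} and Minkowski's inequality, $\sqrt\psi$ is even and subadditive.
So $(t-t_0)^2/8\le\psi(t-t_0)\le4\psi(t)$ on this interval, and it remains to
integrate.
\end{proof}

\section{{\bf Counting the Peaks of Characteristic Functions}}

Sums of points where a characteristic function is nearly $1$ in modulus are again
such points, while Plancherel's formula limits their total measure. This idea is
familiar from Hal\'asz's work on concentration functions [Hz]. We need it in the
following form.

\begin{lemma}\label{peaks}
Let $Y$ take values in an interval of length $1$ and have a density bounded by
$1/a$, where $0<a\le1$. Let $g$ be its characteristic function and
$m_j=\max_{j\le t\le j+1}|g(t)|$. Then, for all $\beta\ge2$,
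$$
\sum_{j\ge1}m_j^\beta\le\frac{C}{a\sqrt\beta}\,e^{-ca^2\beta}.
$$
\end{lemma}

\begin{proof}
We may assume $|Y|\le\frac12$. By Plancherel's formula, the integrals of $|g|^2$
and $|g'|^2$ over $(0,\infty)$ are at most $\pi/a$. Therefore,
\begin{equation}\label{pp}
\sum_{j\ge1}m_j^2\le\int_1^\infty\big(|g|^2+2|g||g'|\big)\,dt\le\frac{3\pi}a.
\end{equation}

Put $d=\sqrt{1-|g|^2}$ and $d_j=\sqrt{1-m_j^2}$. Let $0<\ep\le\frac12$, and
suppose that $d_j\le\ep$ for $i$ different indices $j\ge1$. Keeping the indices
of one parity, we find $r\ge i/2$ points $1\le t_1<\dots<t_r$ with gaps at least
$1$ and $d(t_l)\le\ep$. Let $N=[\frac1{2\ep}]\ge\frac1{4\ep}$. The $Nr$ points
$$
\nu t_r+t_l\qquad (\nu=0,\dots,N-1,\quad l=1,\dots,r)
$$
also have gaps at least $1$, and $d\le N\ep\le\frac12$ at each of them by
subadditivity. Since $d(t)\le|t|/2$, we get $d\le\frac34$, that is,
$|g|^2\ge\frac7{16}$, on the unit intervals centered at these points. Hence
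$\frac7{16}Nr\le\pi/a$, and so $i\le60\,\ep/a$.

Thus, among the numbers $d_j\le\frac12$, the $i$-th smallest is at least $ai/60$.
As $m_j^\beta\le e^{-\beta d_j^2/2}$, these indices contribute at most
$$
\sum_{i\ge1}e^{-yi^2}\le e^{-y/2}\int_0^\infty e^{-yx^2/2}\,dx
=\sqrt{\frac{\pi}{2y}}\;e^{-y/2},\qquad y=\frac{a^2\beta}{7200}.
$$
For all other indices $m_j^2\le\frac34$. By \eqref{pp}, they contribute at most
$\frac{3\pi}a(\frac34)^{(\beta-2)/2}\le\frac{C}{a\sqrt\beta}\,e^{-c\beta}$.
\end{proof}

To pass to sums, we use H\"older's inequality as in Ball's theorem on sections of
the cube [Bal].

\begin{proposition}\label{sumpeaks}
Let $Y_k$ be finitely many independent random variables. Assume that $Y_k$ takes
values in an interval of length $\eta$ and has a density bounded by
$1/(\eta a_k)$, where $0<a_k\le1$. Put $V=\sum a_k^2$, and let $m_j$ be the
maximal modulus of the characteristic function of $\sum Y_k$ on
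$[j/\eta,(j+1)/\eta]$. Then
$$
\sum_{j\ge1}m_j^2\le\frac C{\sqrt V}.
$$
If $V\ge2$, then also $\sum_{j\ge1}m_j\le Ce^{-cV}$.
\end{proposition}

\begin{proof}
Rescale to $\eta=1$, and let $m_{kj}$ be the corresponding maxima for $Y_k$.
Take $\nu=2$ in the first case and $\nu=1$ in the second. In both cases
$\beta_k=\nu V/a_k^2\ge2$, so Lemma \ref{peaks} gives
$$
\sum_{j\ge1}m_j^\nu\le\prod_k\Big(\sum_{j\ge1}m_{kj}^{\beta_k}\Big)^{a_k^2/V}
\le\frac{C}{\sqrt{\nu V}}\,e^{-c\nu V},
$$
as required.
\end{proof}

\section{{\bf Decomposition into Uniform Distributions}}

Any density is a mixture of uniform distributions on its level sets, as in
Khinchine's representation of unimodal laws. We cut these sets further by a grid
of step $\eta$, and use entropy to control the size of the pieces. In this
section $Z$ is independent of all other variables.

\begin{proposition}\label{slice}
Let $X$ have variance $\sigma^2$ and finite entropy, and let $\eta>0$. On an
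extended probability space there is a random Borel set $A$, contained in a
$($random$)$ interval of length $\eta$, such that, given $A$, the variable $X$ is
uniform on $A$. The relative measure $a=|A|/\eta\in(0,1]$ satisfies
$$
e^{2h(aZ)}\ge c\,e^{-2D(X)}\min\{1,\sigma^2/\eta^2\}.
$$
\end{proposition}

\begin{proof}
Rescale to $\eta=1$. Let $p$ be the density of $X$, let $(X,U)$ be uniform on
$\{(x,u):0<u<p(x)\}$, and let $K$ be the integer part of $X$. Put
$$
A(k,u)=\{x\in[k,k+1):p(x)>u\},\qquad A=A(K,U).
$$
The pair $(K,U)$ has density $|A(k,u)|$, and given this pair, $X$ is uniform
on $A$.

Let $W$ be an independent variable, uniform on $(0,1)$. The density of $(K,aW)$
at the point $(k,y)$, $0<y<1$, equals $|\{u>0:|A(k,u)|>y\}|$. As a function of
$y$, this is the decreasing rearrangement of the restriction of $p$ to $[k,k+1)$.
Rearrangement preserves the integral of $p\log p$. Writing $H$ for discrete
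entropy, we thus get
$$
h(X)=H(K)+h(aW\,|\,K)\le H(K)+h(aW).
$$
Since $|K+W-X|\le1$, we have
$H(K)=h(K+W)\le\frac12\log(2\pi e(\sigma+1)^2)$. Hence
$$
e^{2h(aW)}\ge e^{-2D(X)}\,\frac{\sigma^2}{(\sigma+1)^2}.
$$
Finally, $Z$ has the same law as $RW$, where $R$ is an independent variable with
density $x^2\varphi(x)$. So $h(aZ)\ge h(aWR\,|\,R)=h(aW)+\E\log|R|$, and the last
expectation is a finite absolute constant.
\end{proof}

We shall need a lower bound for a logarithmic moment in terms of entropy.
Such a bound is available for a pair of independent variables.

\begin{lemma}\label{two}
Let $\xi_1,\xi_2$ be independent, with finite variances and
$e^{2h(\xi_i)}\ge\lambda>0$. Then $\E\log(\xi_1^2+\xi_2^2)\ge\log(\lambda/64)$.
\end{lemma}

\begin{proof}
Put $Y_i=\log|\xi_i|$. For each real $y$, the function
$$
g_y(x)=\frac1{8|x|}\exp\Big\{-\frac12\,\big|\log|x|-y\big|\Big\}
$$
is a probability density on the line. Hence
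$$
\frac12\log\lambda\le h(\xi_i)\le-\E\log g_y(\xi_i)
=\log8+\E\Big(Y_i+\frac12|Y_i-y|\Big).
$$
Since $\E Y_i^+<\infty$, the case $y=0$ shows that $Y_i$ is integrable. Now
integrate in $y$ with respect to the law of $Y_{3-i}$ and average over $i=1,2$.
This gives $\frac12\log\lambda\le\log8+\E\max\{Y_1,Y_2\}$, and the claim follows.
\end{proof}

\begin{proposition}\label{V}
Let $a_k\in(0,1]$ be finitely many independent random variables, divided into
three groups so that $\sum e^{2h(a_kZ)}\ge\lambda>0$ within each group. Then the
total sum $V=\sum a_k^2$ satisfies
$$
\P\{V\le\lambda/100\}\le e^{-\lambda/100},\qquad
\E\log^+\frac1V\le\log^+\frac1\lambda+Ce^{-c\lambda}.
$$
\end{proposition}

\begin{proof}
Let $Z_k$ be independent copies of $Z$. Denote by $V_i$ and $\xi_i$ the sums of
$a_k^2$ and of $a_kZ_k$ over the $i$-th group. By the entropy power inequality,
$e^{2h(\xi_i)}\ge\lambda$, and therefore $\E V_i=\Var(\xi_i)\ge\lambda/(2\pi e)$.
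Number the groups so that $\mu=\E V_3$ is the largest of the three means. As
$e^{-x}\le1-x/2$ on $[0,1]$, we have $\E e^{-V_3}\le e^{-\mu/2}$. Thus
$\P\{V_3\le v\}\le e^{v-\mu/2}$, which gives the first bound.

By Jensen's inequality, applied conditionally on the $a_k$, and by
Lemma \ref{two},
$$
\E\log(V_1+V_2)\ge\E\log(\xi_1^2+\xi_2^2)\ge\log(\lambda/64).
$$
Also $\E\log^+(V_1+V_2)\le\log(1+2\mu)$. Hence, by independence,
\begin{eqnarray*}
\E\log^+\frac1V &\le& \P\{V_3\le1\}\ \E\log^+\frac1{V_1+V_2}\\
&\le& \min\{1,e^{1-\mu/2}\}\Big(\log^+\frac1\lambda+\log\big(64(1+2\mu)\big)\Big).
\end{eqnarray*}
Since $\mu\ge\lambda/(2\pi e)$, the second bound follows.
\end{proof}

\section{{\bf Decomposition of the Density of the Sum}}

Assume $\Lambda>0$. Then some summand has finite entropy, so $S_n$ has a density
$p$ with finite entropy. Recall that $\eta=32\ell_3$. We write
$\hat q(t)=\int e^{itx}q(x)\,dx$.

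\begin{proposition}\label{dec}
The inequality \eqref{coarse} holds. Moreover, there is an absolute constant
$\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$, one can write $p=q+r$ with
$q,r\ge0$ and
\begin{eqnarray}
\int r\,\big(1+\log(1+r)\big)\,dx &\le& Ce^{-c\Lambda},\label{r}\\
\int_{|t|\le1/\eta}|\hat q-f|\,dt+\int_{|t|>1/\eta}|\hat q|\,dt
&\le& Ce^{-c\Lambda}.\label{q}
\end{eqnarray}
\end{proposition}

\begin{proof}
Let $w_k\le1$ denote the $k$-th term of $\Lambda$.

\vskip2mm
{\it Case 1: $\eta\le1$ and $\max_kw_k\le\Lambda/8$.} By \eqref{lam}, this case
occurs whenever $\Lambda\ge2^{10}$. Distribute the indices among four groups,
always adding the next index to a group with the smallest current sum of the
$w_k$. The final sums differ by at most $\Lambda/8$, so each is at least
$\Lambda/8$. One group, say $I$, has $\sum_{k\in I}\sigma_k^2\ge\frac14$.

Apply Proposition \ref{slice} independently to every $X_k$ with $k\notin I$ and
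$w_k>0$. We obtain sets $A_k$ whose relative measures $a_k$ satisfy the
assumptions of Proposition \ref{V} with $\lambda=c\Lambda$. Let $p_A$ be the
conditional density of $S_n$ given all these sets, so that $p=\E\,p_A$.

Under the conditioning the summands stay independent, and those indexed by $I$
keep their laws. Hence $|\hat p_A|\le|f_I|\,|g_A|$, where $g_A$ is the product of
the characteristic functions of the uniform distributions on the $A_k$. Split the
line into the intervals $[j/\eta,(j+1)/\eta]$. On each of them bound $|g_A|$ by
its maximum and integrate $|f_I|$ by Lemma \ref{local}. Then
Proposition \ref{sumpeaks} gives
\begin{eqnarray}
\int|\hat p_A|^2\,dt &\le& C\,(1+V^{-1/2}),\label{L2}\\
\int_{|t|>1/\eta}|\hat p_A|\,dt &\le& Ce^{-cV}\qquad {\rm if}\ V\ge2.\label{L1}
\end{eqnarray}
By Jensen's inequality, Plancherel's formula and \eqref{L2},
\begin{equation}\label{condent}
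\int p_A\log(1+p_A)\,dx\le\log\Big(1+\int p_A^2\,dx\Big)
\le C+\frac12\log^+\frac1V.
\end{equation}
The function $u\log(1+u)$ is convex. Taking expectations and using
Proposition \ref{V}, we get
$$
-h(S_n)\le\int p\log(1+p)\,dx\le C+\frac12\log^+\frac1\Lambda,
$$
which is \eqref{coarse}.

Now choose $\Lambda_0\ge2^{10}$ so that $\lambda\ge200$ for $\Lambda\ge\Lambda_0$.
Put
$$
B=\{V\le\lambda/100\},\qquad r=\E\,p_A1_B,\qquad q=\E\,p_A1_{B^c}.
$$
By convexity and \eqref{condent}, the integral in \eqref{r} is at most
$C\,\P(B)+\frac12\,\E\log^+\frac1V$, so \eqref{r} follows from
Proposition \ref{V}. Since $|\hat q-f|=|\hat r|\le\P(B)\,|f_I|$,
Lemma \ref{local} bounds the first integral in \eqref{q}. The second one is
bounded by \eqref{L1}, because $V>\lambda/100\ge2$ outside $B$.

\vskip2mm
In the two remaining cases only \eqref{coarse} has to be proved.

\vskip2mm
{\it Case 2: $\eta\le1$ and $w_k>\Lambda/8$ for some $k$.} Let $Z$ be independent
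of the summands. By Lemma \ref{local}, $\int|f(t)|\,e^{-\eta^2t^2/2}\,dt\le C$.
So $S_n+\eta Z$ has a density bounded by $C$, and $h(S_n+\eta Z)\ge-C$. By the
data processing inequality, the mutual information of $Z$ and $S_n+\eta Z$ is at
most that of $Z$ and $X_k+\eta Z$. Therefore,
\begin{eqnarray*}
h(S_n+\eta Z)-h(S_n) &\le& h(X_k+\eta Z)-h(X_k)\\
&\le& D(X_k)+\frac12\log\Big(1+\frac{\eta^2}{\sigma_k^2}\Big)
\ \le\ \frac12\log\frac1{w_k}+C,
\end{eqnarray*}
and \eqref{coarse} follows.

\vskip2mm
{\it Case 3: $\eta>1$.} Here \eqref{lam} gives $e^{2D(S_n)}\le2^{10}/\Lambda$.
\end{proof}

\section{{\bf Approximation of the Density}}

Let $\Lambda\ge\Lambda_0$, and put
$$
\delta=\max\{\ell_4,e^{-c'\Lambda}\},
$$
where the absolute constant $c'>0$ is so small that the right-hand sides of
\eqref{r}--\eqref{q} are $O(\delta^{5/4})$. We have
$\ell_4\le\ell_3\le\Lambda^{-1/2}$. Increasing $\Lambda_0$, we may thus assume
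that $\delta$ is smaller than any given absolute constant.

In the spirit of Hall's leading term approach [Ha], we keep the sum
$u=\sum_ku_k$ unexpanded. This gives an error of smaller order than $\delta$
without further moment assumptions. With $\kappa=\sum_k\sigma_k^4\le6\delta$,
define
$$
f_*(t)=e^{-t^2/2}\Big(1+u(t)-\frac{\kappa t^4}8-\frac{\alpha^2t^6}{72}\Big).
$$

\begin{lemma}\label{four-lem}
We have $\int|f_*|\,dt\le C$ and $\int|\hat q-f_*|\,dt\le C\delta^{5/4}$.
\end{lemma}

\begin{proof}
Write $\tau=1+|t|$. Applying Taylor's formula separately on $\{|X_k|\le1\}$ and
on $\{|X_k|>1\}$, we get
\begin{equation}\label{u}
u(t)=\frac{\alpha(it)^3}6+O(\tau^4\delta),\qquad |\alpha|\le\ell_3\le\sqrt\delta.
\end{equation}
In particular, $|f_*(t)|\le C\tau^6e^{-t^2/2}$.

Let $|t|\le T=\delta^{-1/6}$. Since $\delta$ is small, $T\le1/\eta$ and
$|z_k|\le\frac12$. By \eqref{taylor},
$\sum_k|z_k|^3\le\tau^6\kappa^{3/2}$ and
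$$
\Big|z_k^2-\frac{\sigma_k^4t^4}4\Big|\le\sigma_k^2t^2|u_k|
\le\tau^5\sigma_k^2\,\ell_{3,k}\le\tau^5\sigma_k^3\,\ell_{4,k}^{1/2}
\le C\tau^5\ell_{4,k}^{5/4},
$$
where we used Cauchy's inequality and Lemma \ref{mom}. Expanding $\log(1+z_k)$ to
second order, we obtain $f(t)=e^{-t^2/2+v}$ with
$$
v=u(t)-\frac{\kappa t^4}8+O(\tau^6\delta^{5/4})
=\frac{\alpha(it)^3}6+O(\tau^6\delta).
$$
As $\tau^3\sqrt\delta\le8$, we have $|v|\le C\tau^3\sqrt\delta\le C$ and
$v^2=-\alpha^2t^6/36+O(\tau^9\delta^{3/2})$. The expansion
$e^v=1+v+v^2/2+O(|v|^3)$ now yields
$$
|f(t)-f_*(t)|\le C\delta^{5/4}\tau^9e^{-t^2/2}\qquad (|t|\le T).
$$
The integrals of $|f_*|$ over $|t|>T$ and, by Lemma \ref{local}, of $|f|$ over
$T<|t|\le1/\eta$ are at most $Ce^{-cT^2}$. It remains to apply \eqref{q}.
\end{proof}

The function $f_*$ is the Fourier transform of
\begin{eqnarray*}
p_*(x) &=& \varphi(x)+\sum_k\E\Big[\varphi(x-X_k)-\varphi(x)+X_k\varphi'(x)
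-\frac12X_k^2\varphi''(x)\Big]\\
&& -\ \frac\kappa8\,\varphi^{(4)}(x)+\frac{\alpha^2}{72}\,\varphi^{(6)}(x).
\end{eqnarray*}
Termwise integration shows that
\begin{equation}\label{pm}
\int p_*\,dx=\int x^2p_*\,dx=1.
\end{equation}
Put $H_3(x)=x^3-3x$. If $|X_k|\le1$, the expression in square brackets equals
$\varphi(x)\big(\frac16X_k^3H_3(x)+O(X_k^4e^{2|x|})\big)$. If $|X_k|>1$, it equals
$\varphi(x-X_k)+O(X_k^2e^{2|x|}\varphi(x))$. Therefore,
\begin{equation}\label{ps}
p_*=\varphi\,(1+\rho+b_*),\qquad
b_*(x)=\frac\alpha6\,H_3(x)+O\big(\delta e^{2|x|}\big).
\end{equation}

\begin{proposition}\label{l1}
We have $q\le C$ almost everywhere, and $\int|p-p_*|\,dx\le C\delta^{7/6}$.
\end{proposition}

\begin{proof}
By Lemma \ref{four-lem} and Fourier inversion, $|p_*|\le C$ and
$|q-p_*|\le C\delta^{5/4}$ almost everywhere. Take $R=\delta^{-1/12}$. Using
\eqref{r} for the first bound below, and \eqref{rho}, \eqref{ps} for the second,
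we get
$$
\int_{|x|\le R}|p-p_*|\,dx\le CR\,\delta^{5/4},\qquad
\int_{|x|>R}|p_*|\,dx\le\frac{3\delta}{R^2}+Ce^{-R^2/4}.
$$
Both are $O(\delta^{7/6})$. Since $p$ and $p_*$ have the same integral,
$\int_{|x|>R}p\,dx$ is at most the sum of these two quantities.
\end{proof}

\section{{\bf Proof of Theorems \ref{asym} and \ref{main}}}

\begin{proof}[Proof of Theorem \ref{asym}]
The bound \eqref{coarse} is trivial for $\Lambda=0$ and was otherwise proved in
Proposition \ref{dec}. For $\Lambda<\Lambda_0$, the relations \eqref{atv} and
\eqref{aent} only assert that the quantities involved are bounded. This is true
by \eqref{coarse} and \eqref{J}. So let $\Lambda\ge\Lambda_0$.
Proposition \ref{l1}, \eqref{ps} and \eqref{rho} give
$\int|p-\varphi|\,dx=c_0|\alpha|+O(\delta)$, which is \eqref{atv}.

To prove \eqref{aent}, we first make the approximation positive. Put
$$
b=b_*\,1_{\{|b_*|\le1/2\}},\qquad \widetilde p=\varphi\,(1+\rho+b).
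$$
Then $0<\widetilde p\le C$ by \eqref{rho}, and by \eqref{ps},
\begin{equation}\label{clip}
\int(1+x^2)\,|\widetilde p-p_*|\,dx\le4\int(1+x^2)\,|b_*|^3\varphi\,dx
\le C\delta^{3/2}.
\end{equation}
Put $\ep=\delta^{7/6}$. The function $y=|p-\widetilde p\,|$ satisfies
$$
\int y\,dx\le C\ep,\qquad \int(1+x^2)\,y\,dx\le C,\qquad y\le C+r.
$$
Integrating $1+\log u$ between $\widetilde p$ and $p$, and using
$\widetilde p\le C$, we see that
$$
|p\log p-\widetilde p\log\widetilde p\,|\le Cy+y\log^+y+y\log^+(1/y).
$$
From $y\le C+r$ we get $y\log^+y\le Cy+2r\log(1+r)$, whose integral is $O(\ep)$
by \eqref{r}. Next, $y\log^+(1/y)\le y\log(1/z)+z$ for any $0<z\le1$. Choosing
$z=\ep/(1+x^2)$, for which $\log(1/z)\le2\log(1/\ep)+\ep(1+x^2)$, we conclude that
$$
\int|p\log p-\widetilde p\log\widetilde p\,|\,dx\le C\ep\log\frac1\ep
\le C\delta^{8/7}.
$$
By \eqref{pm} and \eqref{clip}, the integrals of $p-\widetilde p$ and of
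$(p-\widetilde p\,)\log\varphi$ are $O(\delta^{3/2})$. Hence
\begin{eqnarray}
D(S_n)\ =\ \int p\log\frac p\varphi\,dx &=&
\int\Big(\widetilde p\log\frac{\widetilde p}\varphi-\widetilde p+\varphi\Big)dx
+O(\delta^{8/7})\nonumber\\
&=& \E\,\Psi(\rho+b)+O(\delta^{8/7}).\label{psi}
\end{eqnarray}
Here and below the functions under the expectation sign are evaluated at $Z$.

It remains to separate $\rho$ from $b$. Since $\Psi(0)=0$, $\Psi''(u)=1/(1+u)$
and $|b|\le\frac12$,
$$
|\Psi(\rho+b)-\Psi(\rho)-\Psi(b)|
=\Big|\int_0^b\!\!\int_0^\rho\frac{du\,dv}{1+u+v}\Big|
\le|b|\log(1+2\rho)\le C\,|b|\,\rho^{3/4}.
$$
By H\"older's inequality,
$\E\,|b|\rho^{3/4}\le(\E\,b^4)^{1/4}(\E\rho)^{3/4}\le C\delta^{5/4}$.
Finally, \eqref{ps} and $\E H_3^2=6$ give
$$
\E\,\Psi(b)=\frac12\,\E\,b_*^2+O\big(\E\,|b_*|^3\big)
=\frac{\alpha^2}{12}+O(\delta^{3/2}).
$$
Inserting these estimates in \eqref{psi}, we obtain \eqref{aent}.
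\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that
\begin{equation}\label{gen}
\|F_n-\Phi\|_{\TV}\le C\big(\ell_3+\Lambda^{-1/2}\big),\qquad
e^{2D(S_n)}-1\le C\big(\ell_4+\Lambda^{-1}\big).
\end{equation}
The first bound follows from \eqref{atv}. If $\Lambda<1$, the second one follows
from \eqref{coarse}. If $\Lambda\ge1$, then \eqref{aent} and \eqref{J} give
$D(S_n)\le C(\ell_4+\Lambda^{-1})\le2C$, which again implies it. Now apply
$\Lambda^{-1}\le16\,e^{2\bar D}\ell_3^2$ and $\ell_3^2\le\ell_4$.
\end{proof}

{\bf Remark.} Some of the summands may be discrete. Suppose that those with
$D(X_k)\le D$ have total variance $v>0$. By \eqref{lam} and \eqref{gen},
Theorem \ref{main} then holds with $v^{-3/2}e^D$ in place of $e^{\bar D}$.

\section{{\bf Proof of Theorem \ref{exact}}}

{\bf Upper bounds.} We have $\ell_4\le L_s$ and
$\Lambda^{-1}\le16\,e^{2D}L_s$. So \eqref{aent} applies for small $L_s$, and its
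remainder is at most $C(L_s^{8/7}+e^{4D}L_s^2)$. Furthermore, $|\alpha|\le L_s$
for $s\le3$, and $|\alpha|\le L_3\le L_s^{1/(s-2)}$ for $s\ge3$. Hence $\alpha^2$
is negligible in \eqref{frac}. For $s=4$, we have $|\E S_n^3-\alpha|\le L_4$,
and so $\alpha^2=(\E S_n^3)^2+O(L_4^{3/2})$. Putting $m=\log(1/L_s)$, we are left
to show that
\begin{equation}\label{Jb}
J\le(c_s+o(1))\,L_s\,m^{1-s/2}.
\end{equation}

The function $(x^2/2-m)/|x|^s$ attains its maximum $c_s\,m^{1-s/2}$ at
$x^2=\frac{2sm}{s-2}$. By \eqref{rho}, $\rho(x)\le e^{x^2/2-m}$. Using
$\log(1+e^u)\le\min\{e^u,1+u^+\}$, we get
$$
\log(1+\rho(x))\le e^{-m/2}+
\Big(c_s+\frac1m\Big)\,m^{1-s/2}\,|x|^s\,1_{\{x^2>m\}}.
$$
Uniformly in $|x|\ge1$, as $m\to\infty$,
$$
\E\,|x+Z|^s\,1_{\{|x+Z|>\sqrt m\}}\le(1+o(1))\,|x|^s.
$$
Indeed, for $|x|\ge\frac12\sqrt m$ this follows from Minkowski's inequality.
Otherwise the left-hand side is at most
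$\E\,|2Z|^s\,1_{\{|Z|>\sqrt m/2\}}=o(1)$. By \eqref{J}, with $Z$ independent of
the summands,
$$
J\le\sum_k\E\log\big(1+\rho(X_k+Z)\big)\,1_{\{|X_k|>1\}},
$$
and the two preceding bounds give \eqref{Jb}.

\vskip3mm
{\bf Optimality.} Given $\theta,y>0$ with $\theta y^2<1$, consider the i.i.d.
summands
\begin{equation}\label{pois}
X_k=\sqrt{\frac{1-\theta y^2}n}\;Z_k+y\Big(N_k-\frac\theta n\Big),
\end{equation}
where the $Z_k$ are standard normal, the $N_k$ are Poisson with mean $\theta/n$,
and all are independent. The entropy of $X_k$ is at least that of its normal
component, so
\begin{equation}\label{poisD}
D(X_k)\le-\frac12\log(1-\theta y^2).
\end{equation}
For every $n$, the sum $S_n$ has the law of $\sqrt{1-\theta y^2}\,Z+y(N-\theta)$,
where $N$ is Poisson with mean $\theta$ and independent of $Z$. In particular,
$\E S_n^3=\theta y^3$. As $n\to\infty$, we have $n\,\E N_1^s\to\theta$ and
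$n\,\E\,|X_1-yN_1|^s\to0$. Hence $L_s\to\theta y^s$.

Now let $\theta\to0$ and $y^2=\frac{2s}{s-2}\log\frac1\theta$. Take $n$ so large
that $L_s\sim\theta y^s$. Then $D(X_k)\to0$ and
$\log\frac1{L_s}\sim\log\frac1\theta$. Put $x=y-\sqrt y$. Considering the event
$N=1$, we see that
$$
P=\P\{S_n>x\}\ge(1-o(1))\,\theta,\qquad {\rm while}\quad
Q=\P\{Z>x\}\le e^{-x^2/2}.
$$
By the data processing inequality,
$$
D(S_n)\ge P\log\frac PQ+(1-P)\log\frac{1-P}{1-Q}\ge P\Big(\log\frac PQ-1\Big).
$$
Since $\frac{y^2}2-\log\frac1\theta=\frac{y^2}s$, we arrive at
\begin{equation}\label{low}
D(S_n)\ge(1-o(1))\,\frac{\theta y^2}s
=(c_s-o(1))\,\frac{L_s}{(\log(1/L_s))^{(s-2)/2}}.
\end{equation}
The term $(\E S_n^3)^2=\theta^2y^6$ is of smaller order, so $c_s$ cannot be
decreased in \eqref{frac} or \eqref{four}. \qed

\section{{\bf Proof of Theorem \ref{best} and Remarks on Optimality}}

{\bf Upper bounds.} Theorem \ref{main} gives $C_3(D)\le Ce^D$ and
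$C_4(D)\le Ce^{2D}$. It remains to show that $C_4(D)\le C/\log(1/D)$ when $D$ is
smaller than a suitable absolute constant.

If $L_4\ge\sqrt D$, then $D(S_n)\le D\le\sqrt D\,L_4$ by \eqref{epi}.
If $L_4<\sqrt D$, then \eqref{four}, applied to the class $\bar D\le1$, gives
$$
D(S_n)\le(\E S_n^3)^2+\frac{L_4}{\log(1/D)}.
$$
By Talagrand's transportation inequality [T], $X_k$ can be coupled with a normal
variable $G_k\sim N(0,\sigma_k^2)$ so that
$\E(X_k-G_k)^2\le2\sigma_k^2D(X_k)$. As $\E G_k^4\le3\,\E X_k^4$, it follows that
$$
|\E X_k^3|=\big|\E\,(X_k-G_k)(X_k^2+X_kG_k+G_k^2)\big|
\le C\big(\sigma_k^2D(X_k)\,\E X_k^4\big)^{1/2}.
$$
By Cauchy's inequality, $(\E S_n^3)^2\le CDL_4$, which suffices.

\vskip3mm
{\bf Lower bounds for $D\le1$.} For small $D$, apply \eqref{low} with $s=4$ and
$\theta=D^2$. By \eqref{poisD}, $D(X_k)\le D$, so $C_4(D)\ge c/\log(1/D)$.
Since $C_4$ is non-decreasing, the required bound follows on all of $(0,1]$.

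For $C_3$, take $y=1$ in \eqref{pois}. Then
$$
\|F_n-\Phi\|_{\TV}\ge|f(1)-e^{-1/2}|
=e^{-1/2}\,\Big|\exp\Big\{\theta\Big(e^i-i-\frac12\Big)\Big\}-1\Big|\ge c\,\theta
$$
for small $\theta$. Letting $n\to\infty$ and then $\theta\to0$, we get
$C_3(D)\ge c$ for every $D>0$.

\vskip3mm
{\bf Lower bounds for $D\ge1$.} Let $\xi_k=\pm1$ be symmetric signs and let $Z_k$
be standard normal, all independent. Put
\begin{equation}\label{ber}
X_k=\frac{\xi_k+\ep Z_k}{\sqrt{n(1+\ep^2)}},\qquad
\ep^2=\frac1{e^{2D}-1}\le2e^{-2D}.
\end{equation}
Then $D(X_k)\le\frac12\log(1+\ep^{-2})=D$ and $L_3^2\le L_4\le3/n$. Comparing
$f(t)$ with $e^{-t^2/2}$ at $t=\pi\sqrt{n(1+\ep^2)}$, we find that
\begin{equation}\label{berlow}
\sqrt{2D(S_n)}\ge\|F_n-\Phi\|_{\TV}\ge
e^{-\pi^2n\ep^2/2}\big(1-e^{-\pi^2n/2}\big)\ge\frac12\exp\{-10\,ne^{-2D}\}.
\end{equation}
The choice $n=[e^{2D}]$ gives $C_3(D)\ge ce^D$ and $C_4(D)\ge ce^{2D}$. \qed

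\vskip3mm
{\bf Remarks.} The summands \eqref{ber} also show that other features of our
bounds cannot be improved.

1. Take $n=[Me^{2D}]$ with fixed $M\ge4$, and let $D\to\infty$. Then $\alpha=0$,
$\ell_4\to0$ and $\Lambda\ge M/50$ by \eqref{lam}, while both distances stay
above $e^{-CM}$ by \eqref{berlow}. So the remainders in Theorem \ref{asym} cannot
decay faster than exponentially in $\Lambda$. In the same example,
$D\le\frac12\log\frac1{L_4}\le\log\frac1{L_3}$. Hence these conditions do not
ensure \eqref{bcg} with absolute constants.

2. Let $1\le n\le e^{2D}$. The discrete entropy of $\xi_1+\dots+\xi_n$ is at most
$\frac12\log(Cn)$. Therefore
$$
h\Big(\sum_k(\xi_k+\ep Z_k)\Big)\le\frac12\log(Cn)+\frac12\log(2\pi e\,n\ep^2),
$$
that is, $e^{2D(S_n)}\ge ce^{2D}/n$. Since also $D(S_n)\ge c$ by \eqref{berlow},
we get $D(S_n)\ge\frac12\log(1+ce^{2D}L_4)$. Thus \eqref{ent} is attained, up to
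the value of $C$, throughout this range of $n$.

\end{document}
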